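# Functions of perturbed normal operators: a proof by Plancherel's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aleksandrov, Peller, Potapov and Sukochev proved that $\|f(N_1)-f(N_2)\|\le C\sigma\|f\|_\infty\|N_1-N_2\|$ for normal operators $N_1,N_2$ and bounded functions $f$ whose Fourier transform is supported in the disc of radius $\sigma$. They deduced that functions in $B^1_{\infty1}(\mathbb R^2)$ are operator Lipschitz and that Hölder functions are operator Hölder. We give a half-page proof of their inequality from the spectral theorem, Duhamel's formula and Plancherel's theorem. It covers unbounded operators directly, gives $C=3\sqrt2$, and works for any number of commuting self-adjoint operators.

## 1. Results and background

We identify $\mathbb C$ with $\mathbb R^2$ and write $\xi\cdot z=\operatorname{Re}(\bar\xi z)$. Throughout, $N_1,N_2$ are normal operators on a Hilbert space $H$, not necessarily bounded, with bounded difference. As in [2], this means that they have the same domain $\mathcal D$ and that $N_1-N_2$ extends to a bounded operator $X$. We put
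$$\Delta f=f(N_1)-f(N_2).$$
Every function $f$ below is continuous and grows at most linearly, so $\Delta f$ is defined on $\mathcal D$. Norm estimates refer to its bounded extension. The letter $C$ denotes absolute constants.

The main theorem is the key inequality of [1, Theorem 2.1].

**Theorem 1.** *If $f$ is bounded on $\mathbb R^2$ and $\operatorname{supp}\hat f\subset\{|\xi|\le\sigma\}$, then*
$$\|f(N_1)-f(N_2)\|\le 3\sqrt2\,\sigma\,\|f\|_\infty\,\|N_1-N_2\|.$$

Its principal consequences are the following. For a modulus of continuity $\omega$, put
$$\|f\|_{\Lambda_\omega}=\sup_{z\ne w}\frac{|f(z)-f(w)|}{\omega(|z-w|)},\qquad \omega_*(x)=x\int_x^\infty\frac{\omega(t)}{t^2}\,dt .$$
When $\omega(t)=t^\alpha$ we write $\Lambda_\alpha$ for $\Lambda_\omega$.

**Theorem 2.**

(a) *If $f\in B^1_{\infty1}(\mathbb R^2)$, then $\|\Delta f\|\le C\|f\|_{B^1_{\infty1}}\|X\|$.*

(b) *If $f\in\Lambda_\omega(\mathbb R^2)$, then $\|\Delta f\|\le C\|f\|_{\Lambda_\omega}\,\omega_*(\|X\|)$. In particular, for $0<\alpha<1$,*
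$$\|\Delta f\|\le C(1-\alpha)^{-1}\|f\|_{\Lambda_\alpha}\|X\|^\alpha .$$

### Previous proofs

For self-adjoint operators, Theorems 1 and 2(a) are due to Peller, and Theorem 2(b) to Aleksandrov and Peller [3]; see the survey [6]. In that one-variable case Theorem 1 has an elementary proof, with constant 1 [5].

For normal operators, the theorems were announced in [1] and proved in [2], where they are stated with unspecified constants. The proof of Theorem 1 in [2, §§4–6] uses the Birman–Solomyak theory of double operator integrals. One shows that the partial divided differences
$$\frac{f(x_1,y_1)-f(x_1,y_2)}{y_1-y_2},\qquad \frac{f(x_1,y_2)-f(x_2,y_2)}{x_1-x_2}$$
are Schur multipliers, by expanding them in a Haagerup tensor product. One then writes $\Delta f$ as a sum of two double operator integrals, and passes to unbounded operators by truncation. This is the simplest earlier proof that I know, and recent work such as [7] still builds on it.

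Nazarov and Peller [8] showed that this method fails for three commuting self-adjoint operators. They proved the theorem for commuting tuples by a different construction of Schur multipliers.

### What is new

The contribution is the proof of Theorem 1. We write
$$f(N)=V_N^*M_fU_N,$$
where $M_f$ is multiplication by $f$ on $L^2(\mathbb R^2;H)$. The middle factor does not depend on $N$. The outer factors depend on $f$ only through $\sigma$, and Plancherel's theorem shows that they are Lipschitz in $N$. The theorem follows at once. The proof needs no divided differences, double operator integrals, Schur multipliers, entire functions or truncation.

The factorization itself is the classical transference factorization of Calderón and Coifman–Weiss [9]; see also Haase [10]. Writing a de la Vallée Poussin kernel as a product of two $L^2$ functions is also classical [11, §2.6]. Transference has been applied to double operator integrals to obtain weak-type Lipschitz estimates [12]. The step that I have not found in the literature is to perturb the outer factors.

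Section 2 is the complete proof of Theorem 1. Section 3 deduces Theorem 2 by the standard dyadic summation of [2, 3]. The last two sections are supplements. Section 4 recovers all the Schatten class estimates of [1]. Section 5 treats quasicommutators and commuting tuples, with an explicit constant. The double operator integral formula of [1] was the tool for proving these estimates; we bypass it and do not reprove it.

## 2. Proof of Theorem 1

Integrals, convolutions and $L^2$ norms on $\mathbb R^2$ are taken with respect to Lebesgue measure divided by $2\pi$. The Fourier transform $\hat u(t)=\int e^{-i\xi\cdot t}u(\xi)\,d\xi$ is then unitary on $L^2(\mathbb R^2;H)$, and $\widehat{u*v}=\hat u\hat v$.

We first recall Duhamel's formula. Put $\xi\cdot X=\frac12(\bar\xi X+\xi X^*)$. Then
$$e^{i\xi\cdot N_1}-e^{i\xi\cdot N_2}=i\int_0^1e^{is\,\xi\cdot N_1}(\xi\cdot X)\,e^{i(1-s)\xi\cdot N_2}\,ds,\quad\text{so}\quad \|e^{i\xi\cdot N_1}-e^{i\xi\cdot N_2}\|\le|\xi|\,\|X\|. \tag{1}$$
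Indeed, by normality $N_1^*$ and $N_2^*$ also have domain $\mathcal D$, and $N_1^*-N_2^*=X^*$ there. Hence $\xi\cdot N_1-\xi\cdot N_2=\xi\cdot X$ on $\mathcal D$. The unitaries in (1) preserve $\mathcal D$, so (1) follows by differentiating $e^{is\,\xi\cdot N_1}e^{i(1-s)\xi\cdot N_2}h$ in $s$, for $h\in\mathcal D$.

**Step 1: a reproducing formula.** By scaling, assume $\sigma=1$. Choose real even functions $u,v\in C_c^\infty(\mathbb R^2)$ with
$$u=1\text{ near }\{|\xi|\le2\},\qquad \operatorname{supp}v\subset\{|\xi|\le1\},\qquad \int v=1 .$$
The functions $\hat u$, $\hat v$ and $\kappa=\hat u\hat v$ are real even Schwartz functions. Since $\hat\kappa=u*v$ equals 1 near $\operatorname{supp}\hat f$, we have $f=f*\kappa$, that is,
$$f(z)=\int \hat v(t-z)\,f(t)\,\hat u(t-z)\,dt. \tag{2}$$

**Step 2: the outer factors.** For $j=1,2$ define $U_j,V_j:H\to L^2(\mathbb R^2;H)$ by
$$(U_jh)(t)=\hat u(t-N_j)h,\qquad (V_jh)(t)=\hat v(t-N_j)h .$$
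By the spectral theorem, $U_jh$ is the Fourier transform of $\xi\mapsto u(\xi)e^{i\xi\cdot N_j}h$. Plancherel's theorem and (1) give
$$\|U_j\|=\|u\|_2,\qquad \|U_1-U_2\|\le\big\||\xi|u\big\|_2\,\|X\|. \tag{3}$$
The same holds for $V_j$, with $v$ in place of $u$.

**Step 3: subtraction.** Integrate (2) against $\langle E_j(\cdot)h,k\rangle$, where $E_j$ is the spectral measure of $N_j$ and $h,k\in H$. Fubini's theorem applies because $\kappa\in L^1$, and it gives $\langle f(N_j)h,k\rangle=\langle M_fU_jh,V_jk\rangle$. Thus $f(N_j)=V_j^*M_fU_j$, and
$$\Delta f=V_1^*M_f(U_1-U_2)+(V_1-V_2)^*M_fU_2 . \tag{4}$$
By (3),
$$\|\Delta f\|\le c\,\|f\|_\infty\|X\|,\qquad c=\big\||\xi|u\big\|_2\|v\|_2+\|u\|_2\big\||\xi|v\big\|_2 .$$
This is the inequality, with an absolute constant.

To get the stated constant, let $u$ approach the indicator of the disc of radius 2, and let $v$ approach the normalized indicator of the unit disc. The approximation is in $L^2$, with uniformly bounded supports. Then $\|u\|_2\|v\|_2\to2$. The root mean square of $|\xi|$ on the disc of radius $r$ is $r/\sqrt2$, so $c\to2(2+1)/\sqrt2=3\sqrt2$. ∎

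## 3. Proof of Theorem 2

To pass to limits we use two immediate consequences of the spectral theorem:
$$\|\Delta g\|\le2\|g\|_\infty,\qquad \|(\Delta g)h\|\le\|\nabla g\|_\infty\big(\|N_1h\|+\|N_2h\|\big)\quad(h\in\mathcal D). \tag{5}$$
For the second, subtract $g(0)$ and use $|g(z)-g(0)|\le\|\nabla g\|_\infty|z|$.

**(a)** We use the homogeneous Besov spaces as defined in [2, §2]. Let $f_n$, $n\in\mathbb Z$, be the Littlewood–Paley pieces of $f$, so that $\operatorname{supp}\hat f_n\subset\{|\xi|\le2^{n+1}\}$. For $0<\alpha\le1$, membership in $B^\alpha_{\infty1}$ means that
$$\|f\|_{B^\alpha_{\infty1}}=\sum_n2^{n\alpha}\|f_n\|_\infty<\infty\quad\text{and}\quad\nabla f=\sum_n\nabla f_n\ \text{ as distributions}.$$
Theorem 1 with $H=\mathbb C$ gives Bernstein's inequality $\|\nabla f_n\|_\infty\le C2^n\|f_n\|_\infty$. Therefore $\sum_{n\ge0}\|f_n\|_\infty$ and $\sum_{n<0}\|\nabla f_n\|_\infty$ are finite, and
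$$f=\text{const}+\sum_{n\ge0}f_n+\sum_{n<0}\big(f_n-f_n(0)\big).$$
Applying (5) to the tails of these two series, we get
$$(\Delta f)h=\sum_{n\in\mathbb Z}(\Delta f_n)h,\qquad h\in\mathcal D. \tag{6}$$
For $\alpha=1$, Theorem 1 now gives $\|\Delta f\|\le C\sum_n2^n\|f_n\|_\infty\|X\|$, as required.

**(b)** We may assume that $\|f\|_{\Lambda_\omega}=1$, that $X\ne0$, and that $\omega_*$ is finite. Fix one kernel $\kappa$ from Section 2. It has integral 1 and compactly supported Fourier transform. For $\delta>0$ and $n\ge0$, put
$$r_n=2^n\delta,\qquad g_n(z)=\int f(z-r_nw)\,\kappa(w)\,dw .$$
Since $\omega$ is nondecreasing and subadditive, $|f(z-r_nw)-f(z)|\le(1+|w|)\,\omega(r_n)$. Using $\int\kappa=1$ and $\int\nabla\kappa=0$, we obtain
$$\|f-g_n\|_\infty\le C\omega(r_n),\qquad \|\nabla g_n\|_\infty\le C\,\omega(r_n)/r_n .$$
Moreover,
$$\sum_{n\ge0}\frac{\omega(r_n)}{r_n}\le2\sum_{n\ge0}\int_{r_n}^{2r_n}\frac{\omega(t)}{t^2}\,dt=\frac{2\omega_*(\delta)}{\delta}.$$
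In particular $\|\nabla g_n\|_\infty\to0$, so (5) gives
$$\Delta f=\Delta(f-g_0)+\sum_{n\ge0}\Delta(g_n-g_{n+1})\quad\text{on }\mathcal D. \tag{7}$$
The function $g_n-g_{n+1}$ is bounded by $C\omega(r_n)$, and its Fourier transform is supported in $\{|\xi|\le C/r_n\}$. Apply (5) to the first term of (7) and Theorem 1 to the others:
$$\|\Delta f\|\le C\omega(\delta)+C\,\|X\|\,\frac{\omega_*(\delta)}{\delta}. \tag{8}$$
Take $\delta=\|X\|$ and use $\omega\le\omega_*$. For $\omega(t)=t^\alpha$ we have $\omega_*(x)=x^\alpha/(1-\alpha)$. ∎

## 4. Schatten class estimates

Let $s_0(T)\ge s_1(T)\ge\cdots$ be the singular values of a bounded operator $T$. For $l\ge0$ we use the normalized Ky Fan norm and its standard variational formula:
$$\|T\|_{(l)}:=\frac1{l+1}\sum_{j=0}^ls_j(T)=\min_{T=Y+Z}\left(\frac{\|Y\|_{S_1}}{l+1}+\|Z\|\right). \tag{9}$$
This norm is equivalent to the operator norm, and $s_l(T)\le\|T\|_{(l)}\le\|T\|$.

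**Proposition 3.** *Under the hypotheses of Theorem 1, $\|\Delta f\|_{(l)}\le3\sqrt2\,\sigma\|f\|_\infty\|X\|_{(l)}$ for every $l$.*

*Proof.* Assume $\sigma=\|f\|_\infty=1$. Put $S=V_1^*M_f(U_1-U_2)$ and $b=\big\||\xi|u\big\|_2\|v\|_2$. It suffices to prove $\|S\|_{(l)}\le b\|X\|_{(l)}$. Indeed, the second term of (4) is minus the adjoint of $U_2^*M_{\bar f}(V_2-V_1)$, to which the same argument applies with $u,v$ and $N_1,N_2$ interchanged.

Consider the bounded continuous function
$$a_\xi(z)=\int e^{-i\xi\cdot t}f(t)\,\hat v(t-z)\,dt .$$
By Plancherel's theorem, $\int|a_\xi(z)|^2d\xi\le\|v\|_2^2$ for each $z$. Hence, by the spectral theorem,
$$\int\|a_\xi(N_1)k\|^2d\xi=\int\|a_\xi(N_1)^*k\|^2d\xi\le\|v\|_2^2\|k\|^2. \tag{10}$$
Write $(U_1-U_2)h$ as a Fourier integral and interchange the integrations in $t$ and $\xi$:
$$\langle Sh,k\rangle=\int u(\xi)\,\big\langle a_\xi(N_1)(e^{i\xi\cdot N_1}-e^{i\xi\cdot N_2})h,\,k\big\rangle\,d\xi .$$
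The interchange is justified when $k$ has bounded spectral support for $N_1$, since $\|\hat v(t-N_1)k\|$ is then integrable in $t$. The identity extends to all $k$ by density.

By (1), therefore, $S=L(X)$, where $L$ is the real-linear map
$$L(Y)=i\int\!\!\int_0^1u(\xi)\,e^{is\,\xi\cdot N_1}a_\xi(N_1)\,(\xi\cdot Y)\,e^{i(1-s)\xi\cdot N_2}\,ds\,d\xi .$$
For unit vectors $h,k$, the Cauchy–Schwarz inequality and (10) give
$$|\langle L(Y)h,k\rangle|\le\|Y\|\int|\xi|\,|u(\xi)|\,\|a_\xi(N_1)^*k\|\,d\xi\le b\|Y\|.$$
For the rank one operator $Y=\langle\cdot,k\rangle h$, they give
$$\|L(Y)\|_{S_1}\le\frac12\int|\xi|\,|u(\xi)|\big(\|a_\xi(N_1)h\|+\|a_\xi(N_1)k\|\big)\,d\xi\le b .$$
By the Schmidt expansion, $\|L(Y)\|_{S_1}\le b\|Y\|_{S_1}$ for all $Y\in S_1$. So $L$ is bounded by $b$ in both the operator norm and the trace norm, and (9) finishes the proof. ∎

The Schatten class estimates of [1] now follow, along the lines of [2, 4].

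**Theorem 4.**

(a) *If $0<\alpha\le1$, $f\in B^\alpha_{\infty1}(\mathbb R^2)$ and $X\in S_1$, then $\|\Delta f\|_{S_{1/\alpha}}\le C\|f\|_{B^\alpha_{\infty1}}\|X\|_{S_1}^\alpha$.*

(b) *If $0<\alpha<1$ and $f\in\Lambda_\alpha(\mathbb R^2)$, then $s_l(\Delta f)\le C(1-\alpha)^{-1}\|f\|_{\Lambda_\alpha}\|X\|_{(l)}^\alpha$ for every $l$. In particular, $X\in S_1$ implies $\Delta f\in S_{1/\alpha,\infty}$.*

(c) *For $f$ as in* (b), *$1<p<\infty$ and every $l$,*
$$\sum_{j=0}^ls_j(\Delta f)^{p/\alpha}\le C_{\alpha,p}\|f\|_{\Lambda_\alpha}^{p/\alpha}\sum_{j=0}^ls_j(X)^p .$$
*In particular, $\|\Delta f\|_{S_{p/\alpha}}\le C'_{\alpha,p}\|f\|_{\Lambda_\alpha}\|X\|_{S_p}^\alpha$.*

*Proof.* (a) Apply Proposition 3 to $f_n$, multiply by $l+1$ and let $l\to\infty$. This gives $\|\Delta f_n\|_{S_1}\le C2^n\|f_n\|_\infty\|X\|_{S_1}$. Hence, by (5),
$$\|\Delta f_n\|_{S_{1/\alpha}}\le\|\Delta f_n\|_{S_1}^\alpha\|\Delta f_n\|^{1-\alpha}\le C2^{n\alpha}\|f_n\|_\infty\|X\|_{S_1}^\alpha .$$
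Sum over $n$ using (6).

(b) Estimate (7) in the norm $\|\cdot\|_{(l)}$, using Proposition 3 in place of Theorem 1. This gives (8) with both operator norms replaced by $\|\cdot\|_{(l)}$. Take $\delta=\|X\|_{(l)}$.

(c) Combine (b) with Hardy's inequality $\sum_{j\le l}\|X\|_{(j)}^p\le\big(\frac p{p-1}\big)^p\sum_{j\le l}s_j(X)^p$. ∎

## 5. Commuting tuples and quasicommutators

Section 2 used the dimension only to evaluate the constant. The same proof therefore gives the key estimate of Nazarov and Peller [8].

**Theorem 5.** *Let $A$ and $B$ be $d$-tuples of self-adjoint operators, with commuting spectral measures within each tuple. Let $R$ be a bounded operator mapping $\bigcap_j\operatorname{Dom}B_j$ into $\bigcap_j\operatorname{Dom}A_j$. Suppose that each $A_jR-RB_j$ extends from $\bigcap_j\operatorname{Dom}B_j$ to a bounded operator $X_j$, and put*
$$\delta=\max_{\theta\in\mathbb R^d,\ |\theta|=1}\Big\|\sum_j\theta_jX_j\Big\|.$$
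*If $f$ is bounded on $\mathbb R^d$ and $\operatorname{supp}\hat f\subset\{|\xi|\le\sigma\}$, then*
$$\|f(A)R-Rf(B)\|\le\sqrt e\,(2d+1)\,\sigma\,\|f\|_\infty\,\delta .$$

*Proof.* Assume $\sigma=1$, and use Lebesgue measure divided by $(2\pi)^{d/2}$. Choose $u,v$ as in Step 1, with radii $d+1$ and $d$ in place of 2 and 1. Define $U_A,V_A,U_B,V_B$ as in Step 2.

Differentiating $e^{is\,\xi\cdot A}Re^{i(1-s)\xi\cdot B}h$ for $h\in\bigcap_j\operatorname{Dom}B_j$ gives
$$\|e^{i\xi\cdot A}R-Re^{i\xi\cdot B}\|\le|\xi|\,\delta .$$
Let $R$ act pointwise on $L^2(\mathbb R^d;H)$, where it commutes with $M_f$. The analogue of (4) is
$$f(A)R-Rf(B)=V_A^*M_f(U_AR-RU_B)+(R^*V_A-V_BR^*)^*M_fU_B .$$
By Plancherel's theorem, the two differences in parentheses have norms at most $\big\||\xi|u\big\|_2\,\delta$ and $\big\||\xi|v\big\|_2\,\delta$. So the left side has norm at most $c\|f\|_\infty\delta$, with $c$ given by the formula in Step 3. Letting $u$ and $v$ approach the indicator and the normalized indicator of their balls, we get
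$$\lim c\le\Big(\frac{d+1}d\Big)^{d/2}\big((d+1)+d\big)\le\sqrt e\,(2d+1).\qquad∎$$

When $A$ and $B$ consist of the real and imaginary parts of $N_1$ and $N_2$, we have
$$\delta\le\max\big\{\|N_1R-RN_2\|,\ \|N_1^*R-RN_2^*\|\big\}.$$
This gives the quasicommutator form of Theorem 1 announced in [1, §6].

## References

1. A. Aleksandrov, V. Peller, D. Potapov, F. Sukochev, *Functions of perturbed normal operators*, C. R. Acad. Sci. Paris, Ser. I **348** (2010), 553–558.
2. A. B. Aleksandrov, V. V. Peller, D. S. Potapov, F. A. Sukochev, *Functions of normal operators under perturbations*, Adv. Math. **226** (2011); arXiv:1008.1638.
3. A. B. Aleksandrov, V. V. Peller, *Operator Hölder–Zygmund functions*, Adv. Math. **224** (2010).
4. A. B. Aleksandrov, V. V. Peller, *Functions of operators under perturbations of class $S_p$*, J. Funct. Anal. **258** (2010).
5. A. B. Aleksandrov, V. V. Peller, *Functions of perturbed unbounded self-adjoint operators. Operator Bernstein type inequalities*, Indiana Univ. Math. J. **59** (2010); arXiv:1003.3982.
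6. A. B. Aleksandrov, V. V. Peller, *Operator Lipschitz functions*, Russian Math. Surveys **71** (2016), 605–702; arXiv:1611.01593.
7. A. B. Aleksandrov, V. V. Peller, *Functions of pairs of commuting self-adjoint operators under relatively bounded perturbations*, arXiv:2603.21351 (2026).
8. F. L. Nazarov, V. V. Peller, *Functions of perturbed $n$-tuples of commuting self-adjoint operators*, arXiv:1308.5147 (2013).
9. R. R. Coifman, G. Weiss, *Transference Methods in Analysis*, CBMS Regional Conference Series in Mathematics 31, Amer. Math. Soc., 1977.
10. M. Haase, *Transference principles for semigroups and a theorem of Peller*, J. Funct. Anal. **261** (2011).
11. W. Rudin, *Fourier Analysis on Groups*, Interscience, 1962.
12. M. Caspers, F. Sukochev, D. Zanin, *Weak type operator Lipschitz and commutator estimates for commuting tuples*, Ann. Inst. Fourier **68** (2018), 1643–1669.
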